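\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate,1]{label={\rm(\alph*)}}
\numberwithin{equation}{section}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}

\newcommand\C{\mathbb C}
\newcommand\Q{\mathbb Q}
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\PP{\mathbb P}
\newcommand\cA{\mathcal A}
\newcommand\cB{\mathcal B}
\newcommand\cD{\mathcal D}
\newcommand\cN{\mathcal N}
\newcommand\cO{\mathcal O}
\newcommand\cP{\mathcal P}
\newcommand\cT{\mathcal T}
\newcommand\cX{\mathcal X}
\newcommand\cY{\mathcal Y}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\Stab{\operatorname{Stab}}
\newcommand\ku{\operatorname{Ku}}
\newcommand\id{\operatorname{id}}
\newcommand\Db{\mathrm{D}^{\mathrm b}}
\newcommand\GL{\widetilde{\mathrm{GL}}{}^+_2(\R)}
\newcommand\bchi{\overline{\chi}}
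\newcommand\bphi{\overline{\phi}}

\title[Uniqueness of Serre-invariant stability conditions]{An exact criterion for the uniqueness of\\ Serre-invariant stability conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Feyzbakhsh and Pertusi proved that a fractional Calabi--Yau category of dimension $\delta\le 2$ has at most one orbit of Serre-invariant stability conditions, assuming that its Euler form is negative definite of rank two and that it contains suitable objects with few self-extensions. We replace these hypotheses by a necessary and sufficient condition, valid in any rank: the eigenspaces of the Serre functor for $e^{\pm i\pi\delta}$ together span a plane. For $\delta=2$ we assume that there is a strong generator. When the Euler form is negative definite of rank two, we extend uniqueness to $\delta<3$, determine when the whole stability manifold is one orbit, and show by an example over $\Q$ that the bound on $\delta$ is optimal.
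\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The Kuznetsov component of a cubic threefold carries stability conditions obtained by quite different methods. Feyzbakhsh and Pertusi \cite{FP} identified them by means of an abstract uniqueness theorem. Let $\cT$ be a triangulated category of finite type over a field $K$, with Serre functor $S$, Euler form $\chi$ and numerical Grothendieck group $\cN$. A stability condition is \emph{Serre invariant} if $S$ preserves its $\GL$-orbit. By \cite[Theorem 3.2]{FP}, there is at most one such orbit under the following conditions.
\begin{itemize}
\item[(C1)] $S^r\cong[k]$, where $0<k/r<2$ or $(r,k)=(2,4)$.
\item[(C2)] $\cN$ has rank two, and $\ell:=\max_{v\ne0}\chi(v,v)$ is negative.
\item[(C3)] Some object $Q$ has $1-\ell\le\hom^1(Q,Q)<2-2\ell$. If $(r,k)=(2,4)$, there are two such objects, linked by suitable morphisms.
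\end{itemize}
In this paper we find out how much of this is needed. It turns out that uniqueness is governed by the multiplicity of a single eigenvalue of $S$.

\subsection{Main results}
We assume throughout that $\cN$ has finite rank and that $\cT$ admits a Serre-invariant stability condition. The \emph{dimension} $\delta$ of $\cT$ is the average amount by which $S$ increases phases. It depends only on $\cT$, and equals $k/r$ if $S^r\cong[k]$ (Lemma~\ref{lem-dim}). Let $\cN_\delta\subset\cN_\R$ be the subspace whose complexification is the sum of the eigenspaces of $S$ for $e^{i\pi\delta}$ and $e^{-i\pi\delta}$.

\begin{Thm}[Proposition~\ref{prop-necessary}, Theorems~\ref{thm-nonintegral} and~\ref{thm-integral}]\label{thm-A}
Suppose that one of the following holds:
\begin{enumerate}
\item $0<\delta<2$;
\item $\delta=2$ and $\cT$ has a strong generator;
\item $\delta=2+1/q$ for an integer $q\ge2$, and $\chi(v,v)<0$ for $0\neq v\in\cN_\delta$.
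\end{enumerate}
If $\delta$ is an integer, suppose also that $S$ has finite order on $\cN$. Then the Serre-invariant stability conditions on $\cT$ form a single $\GL$-orbit if and only if $\dim\cN_\delta=2$.
\end{Thm}

The finite order assumption holds for fractional Calabi--Yau categories, and admissible subcategories of smooth projective varieties have strong generators \cite{BV}. For $\delta\notin\Z$, the criterion says that $e^{i\pi\delta}$ is a simple eigenvalue. In case (a) it is automatic when $\cN$ has rank at most three, because $\dim\cN_\delta$ is even. So for $k/r<2$, both (C3) and the negativity in (C2) can be deleted from the theorem of \cite{FP}. The rank can also be arbitrarily large. For instance, if $a,b\ge3$ are coprime, the tensor product of the path algebras of types $A_{a-1}$ and $A_{b-1}$ is fractional Calabi--Yau of dimension $2-2/a-2/b$, and all $(a-1)(b-1)$ eigenvalues of its Serre functor are simple.

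If we keep (C2), we can allow any dimension below $3$, and we can also treat stability conditions that are not assumed to be Serre invariant. By a \emph{heart} we mean the heart of a bounded t-structure.

\begin{Thm}[Section~\ref{sec-ranktwo}]\label{thm-B}
Suppose that $\cT$ satisfies {\rm(C2)} and that $\delta<3$.
\begin{enumerate}
\item If $\delta\ne2$, the Serre-invariant stability conditions form a single orbit. If $\delta=2$, they do so if and only if $\cT$ has no heart of finite length.
\item The whole manifold $\Stab(\cT)$ is a single orbit if and only if $\cT$ has no heart of finite length. This is the case if $\delta<2$, or if $\cT$ has a strong generator.
\end{enumerate}
\end{Thm}

Under (C2), the possible dimensions are $\frac43,\frac32,\frac53,2,\frac73,\frac52,\frac83,\frac{10}3,\dots$. Our last result shows that Theorem~\ref{thm-B} fails at the first value it does not cover, and that the sign condition in Theorem~\ref{thm-A}(c) is needed.

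\begin{Thm}[Section~\ref{sec-examples}]\label{thm-C}
There are categories of each of the following kinds with more than one orbit of Serre-invariant stability conditions:
\begin{enumerate}
\item a $\Q$-linear category of dimension $10/3$ satisfying {\rm(C2)} and {\rm(C3)};
\item a $\C$-linear category of dimension $5/2$ with $\dim\cN_\delta=2$.
\end{enumerate}
\end{Thm}

\subsection{Related works and motivation}
Uniqueness for several Fano threefolds was obtained independently of \cite{FP} in \cite{JLLZ}. For these threefolds, the Serre-invariant orbit is a connected component of the stability manifold by \cite{FLM}; see also \cite{LLPZ}. Whether there are further components, in contrast with the case of curves \cite{Macri}, is asked in \cite{FP,FLM}. Theorem~\ref{thm-B}(b) addresses the abstract form of this question.

Serre invariance is closely related to Toda's Gepner condition \cite{Toda}; see \cite{KOT}. Toda proved uniqueness for some categories of graded matrix factorizations \cite[Section 2.9]{Toda}, and Qiu did so for Dynkin quivers \cite[Theorem 4.7]{Qiu}. Recently, Aravena, Liu and Tevelev \cite[Theorem 6.8]{ALT} proved uniqueness of the Serre-invariant orbit for a class of Fano hypersurfaces that includes cubic fivefolds and double covers of index one. Their theorem reaches large values of $\delta$, but is specific to hypersurfaces. In the opposite direction, Wu \cite[Theorem 1.3]{Wu} used spherical twists to produce infinitely many orbits for general cubic sevenfolds, where $\delta=3$.

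Like Toda, we compare two stability conditions by bounding the difference of their phases. We obtain the bound from a Fourier coefficient of the sequence $\chi(E,S^aF)$, which detects morphisms between any two objects. For $\delta>2$, and for integral $\delta$, we also use an inequality for truncated Euler characteristics (Proposition~\ref{prop-key}). It takes the place of the Mukai lemma used in \cite{FP}, which is not available when $\delta>2$. The examples of Theorem~\ref{thm-C} combine trivial extensions and spherical twists, in the spirit of \cite{Segal}, with a lifting of stability conditions similar to that of \cite{IQ}.

Two questions remain open. We do not know whether Theorem~\ref{thm-A}(c) holds in arbitrary rank for every $\delta\in(2,3)$. Also, the example in Theorem~\ref{thm-C}(a) uses a cubic field extension, and we do not know whether one of dimension $10/3$ exists over $\C$.

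\subsection{Plan of the paper}
Section~\ref{sec-review} contains the definition of $\delta$ and the necessity of the criterion in Theorem~\ref{thm-A}. Section~\ref{sec-key} proves the inequality just mentioned. Section~\ref{sec-nonintegral} treats non-integral dimensions. In Section~\ref{sec-integral} we treat integral dimensions and prove Theorem~\ref{thm-B}. The examples are constructed in Section~\ref{sec-examples}.

\section{Stability conditions and the Serre functor}\label{sec-review}

\subsection{Review on stability conditions}
All stability conditions $\sigma=(Z,\cP)$ are numerical and have the support property: $Z\in\Hom(\cN,\C)$, and $\|E\|\le C|Z(E)|$ for semistable $E$, where $\|\cdot\|$ is a norm on $\cN_\R$. In particular $|Z|$ is bounded away from zero on semistable objects, and these have Jordan--H\"older filtrations. The map $\Stab(\cT)\to\Hom(\cN,\C)$ is a local homeomorphism \cite{Bridgeland,Bayer}.

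An element of $\GL$ is a pair $(M,g)$, where $M\in\mathrm{GL}_2^+(\R)$ and $g\colon\R\to\R$ is an increasing lift of the action of $M$ on the rays $\R_{>0}e^{i\pi\phi}$. For an autoequivalence $\Phi$, the equation $\Phi\cdot\sigma=\sigma\cdot(M,g)$ means that $\Phi\cP(\phi)=\cP(g(\phi))$ and $Z\circ\Phi=M\circ Z$. The \emph{translation number} of $g$ is the number $\rho$ with $g^n(\phi)=n\rho+O(1)$.

We write $\phi^+(E)$ and $\phi^-(E)$ for the largest and smallest phases of the Harder--Narasimhan (HN) factors of $E$ with respect to $\sigma$, and call their difference the \emph{width} of $E$. If the width is less than $1$, there is a unique $\bphi(E)\in[\phi^-(E),\phi^+(E)]$ with $Z(E)\in\R_{>0}e^{i\pi\bphi(E)}$. The \emph{phases of $\sigma$} are the phases of its semistable objects. Phases with respect to a second stability condition $\tau$ are denoted by $\psi$. The following is a restatement of \cite[Lemmas 6.1 and 6.4]{Bridgeland}.

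\begin{Lem}\label{lem-close}
Let $\sigma$ and $\tau$ have the same central charge. Suppose there are $\epsilon<1$ and $m\in\Z$ such that every $\tau$-stable object $E$ has $\sigma$-width at most $\epsilon$ and $\bphi(E)=\psi(E)+2m$. Then $\sigma$ and $\tau$ differ by an even shift.
\end{Lem}

\subsection{Dimension and Gepner stability conditions}

\begin{Lem}\label{lem-dim}
If $S\cdot\sigma=\sigma\cdot(M,g)$, the translation number $\delta$ of $g$ depends only on $\cT$. If $S^r\cong[k]$, then $\delta=k/r$.
\end{Lem}

\begin{proof}
Let $E$ be a finite direct sum of objects whose classes span $\cN$. As $\chi$ is non-degenerate on $\cN$, for each $n$ there is an integer $d_n$ with $\Hom(E,S^nE[-d_n])\ne0$. This and its Serre dual give
\[
\phi^-(E)\le g^n(\phi^+(E))-d_n,\qquad g^n(\phi^-(E))-d_n\le g(\phi^+(E)).
\]
Hence $\delta=\lim d_n/n$. The second assertion follows by comparing the phases of $S^{rn}A\cong A[kn]$ for a semistable object $A$.
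\end{proof}

We say that $\Phi$ \emph{rotates $\sigma$ by $\rho$} if $\Phi\cP(\phi)=\cP(\phi+\rho)$ for all $\phi$ and $Z\circ\Phi=e^{i\pi\rho}Z$. We call $\sigma$ \emph{Gepner} if $S$ rotates it by $\delta$. In this case Serre duality gives, for semistable $A$ and $B$,
\begin{equation}\label{eq-range}
\Hom(A,B)\ne0\quad\Longrightarrow\quad 0\le\phi(B)-\phi(A)\le\delta .
\end{equation}

\begin{Lem}\label{lem-gepner}
Suppose $\Phi\cdot\sigma=\sigma\cdot(M,g)$, and let $\rho$ be the translation number of $g$.
\begin{enumerate}
\item If $\rho\notin\Z$, then $\Phi$ rotates some point of the orbit of $\sigma$ by $\rho$. Moreover, $\Phi$ has finite order on $\cN$, and $\rho\in\Q$.
\item If $\rho\in\Z$ and $\Phi$ has finite order on $\cN$, then $\Phi$ rotates $\sigma$ by $\rho$.
\end{enumerate}
\end{Lem}

\begin{proof}
(a) A real eigenvector of $M$ would force $\rho\in\Z$. So after moving $\sigma$ in its orbit, which conjugates $(M,g)$, we may assume that $M=se^{i\pi\rho}$ with $s>0$ and that $g(\phi)=\phi+\rho$. For semistable $E$, the numbers $|Z(\Phi^nE)|=s^n|Z(E)|$, $n\in\Z$, are bounded away from zero, so $s=1$. By the support property, the class of $E$ then has a finite $\Phi$-orbit. Such classes span $\cN$, so $\Phi$ has finite order, and its eigenvalue $e^{i\pi\rho}$ is a root of unity.

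(b) If $Z$ has real rank two, then $M$ has finite order. It is therefore conjugate to the rotation by $\pi\rho$, so $M=(-1)^\rho$ and $g(\phi)=\phi+\rho$. If $Z$ has real rank one, then $M$ acts by $\pm1$ on its image. The phases of $\sigma$ form one class modulo $\Z$, on which $g$ is the translation by $\rho$.
\end{proof}

From now on we assume that $S$ has finite order on $\cN$. This is automatic if $\delta\notin\Z$. It is also automatic under (C2), since $S$ is an isometry of $\chi$. Every Serre-invariant orbit then contains a Gepner stability condition.

\begin{Prop}\label{prop-necessary}
The central charges of Gepner stability conditions form an open subset of
\[
V=\{Z\in\Hom(\cN,\C): Z\circ S=e^{i\pi\delta}Z\}.
\]
If $\dim\cN_\delta>2$, there is more than one Serre-invariant orbit.
\end{Prop}

\begin{proof}
The Gepner stability conditions are the fixed points of the homeomorphism
\[
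\iota\colon(Z,\cP)\longmapsto\big(e^{i\pi\delta}Z\circ S^{-1},\ \phi\mapsto S\cP(\phi-\delta)\big)
\]
of $\Stab(\cT)$. Let $\sigma=(Z,\cP)$ be one of them. If $\sigma'$ is close to $\sigma$ and has central charge in $V$, then $\iota(\sigma')$ is close to $\sigma$ and has the same central charge as $\sigma'$. Thus $\iota(\sigma')=\sigma'$, which proves the first assertion.

If $\dim\cN_\delta>2$, then $Z(v)=0$ for some $0\ne v\in\cN_\delta$. Since $v$ is real, its component in the $e^{i\pi\delta}$-eigenspace is non-zero. So there are $Z'\in V$ arbitrarily close to $Z$ with $Z'(v)\ne0$. But the kernel of the central charge is constant on each orbit.
\end{proof}

\section{Morphisms and Harder--Narasimhan filtrations}\label{sec-key}

In this section $\sigma$ is a Gepner stability condition. For objects $E$ and $F$, with HN factors $E_i$ and $F_j$, we put
\[
t_{ij}=\phi(F_j)-\phi(E_i),\qquad \chi^{\le0}(E,F)=\sum_{n\le0}(-1)^n\hom(E,F[n]).
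\]

\begin{Prop}\label{prop-key}
If $\delta-2\le\theta<1$, then for all $E,F\in\cT$ we have
\[
\chi^{\le0}(E,F)\ \ge\ \sum_{t_{ij}>\theta}\chi(E_i,F_j).
\]
\end{Prop}

\begin{proof}
We use induction on the number of HN factors of $E$, the case $E=0$ being trivial. Consider the triangles
\[
E'\to E\to A,\qquad F'\to F\to F'',
\]
where $A$ is the HN factor of $E$ of smallest phase $a$, while $F'\in\cP(>a+\theta)$ and $F''\in\cP(\le a+\theta)$.

Since $\theta<1$, we have $\Hom(E,F''[n])=0$ for $n<0$. So $\Hom(E,F'[n])\to\Hom(E,F[n])$ is bijective for $n<0$ and injective for $n=0$. Hence
\[
\chi^{\le0}(E,F)\ge\chi^{\le0}(E,F').
\]
Since $\theta+2\ge\delta$, \eqref{eq-range} gives $\Hom(A,F'[n])=0$ for $n\ge2$. Let $d$ be the rank of the connecting map $\Hom(E',F')\to\Hom(A,F'[1])$. As $d\le\hom(A,F'[1])$, the long exact sequence gives
\[
\chi^{\le0}(E,F')=\chi^{\le0}(E',F')+\chi^{\le0}(A,F')-d\ \ge\ \chi^{\le0}(E',F')+\chi(A,F').
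\]
Here $\chi(A,F')$ is the contribution of $E_i=A$ to the sum in the statement. Every $F_j$ occurring in that sum is a factor of $F'$, so the induction hypothesis for $(E',F')$ accounts for the other terms.
\end{proof}

The next lemma will be used to bound the width of objects that are stable for another stability condition.

\begin{Lem}\label{lem-sub}
Let $E'\to E\to A$ be the triangle in which $A$ is the HN factor of $E\neq0$ of smallest phase. Suppose that $\Phi$ rotates $\sigma$ by some $\rho\le0$, and that every non-zero morphism $E\to\Phi E$ is an isomorphism. Then $\Hom(E,\Phi E')=0$.
\end{Lem}

\begin{proof}
Comparing phases gives $\Hom(E,\Phi A[-1])=0$, so $\Hom(E,\Phi E')$ injects into $\Hom(E,\Phi E)$. A morphism in the image is killed by the non-zero map $\Phi E\to\Phi A$. It is therefore not an isomorphism, and so it is zero.
\end{proof}

\section{Serre-invariant stability conditions in non-integral dimension}\label{sec-nonintegral}

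Let $\delta\notin\Z$, and let $q\ge2$ be its denominator. Put $\lambda=e^{i\pi\delta}$ and $\vartheta=(\delta-1)/2$. The functor $\Phi=S^a[b]$ rotates every Gepner stability condition by $\rho(\Phi)=a\delta+b$, and these numbers fill out $\frac1q\Z$.

\begin{Thm}\label{thm-nonintegral}
Suppose that $\lambda$ is a simple eigenvalue of $S$ on $\cN_\C$, and that one of the following holds:
\begin{enumerate}
\item $\delta<2$;
\item $\delta=2+1/q$, and $\chi(v,v)<0$ for $0\ne v\in\cN_\delta$;
\item $2<\delta<3$, and $\cT$ satisfies {\rm(C2)}.
\end{enumerate}
Then the Serre-invariant stability conditions form a single orbit.
\end{Thm}

Fix a Gepner stability condition $\sigma=(Z,\cP)$, and $n>0$ with $S^n=\id$ on $\cN$. We keep the hypotheses of the theorem for the rest of the section.

\begin{Lem}\label{lem-fourier}
There is a real number $c\ne0$ such that, for $v,w\in\cN_\R$,
\begin{equation}\label{eq-fourier}
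\sum_{a=0}^{n-1}\lambda^a\chi(v,S^aw)=c\,e^{i\pi\delta/2}Z(v)\overline{Z(w)}.
\end{equation}
If $w\in\cN_\delta$, then
\begin{equation}\label{eq-plane}
\chi(v,w)=\frac{2c}{n}\,\Im\big(e^{-i\pi\vartheta}\,\overline{Z(v)}Z(w)\big).
\end{equation}
In particular, $c>0$ if $1<\delta<3$ and $\chi(v,v)<0$ for $0\neq v\in\cN_\delta$.
\end{Lem}

\begin{proof}
The operator $\Pi=\frac1n\sum_a\lambda^aS^a$ is the projection onto the eigenline of $\lambda^{-1}$. As $\overline Z\circ S=\lambda^{-1}\overline Z$, we have $\Pi w=\overline{Z(w)}\,u$ for a generator $u$ of this line. The functional $\chi(-,u)$ is non-zero, and $\chi(Sv,u)=\chi(v,S^{-1}u)=\lambda\chi(v,u)$. It is therefore a non-zero multiple of $Z$. This proves \eqref{eq-fourier} for some $c\in\C^*$.

By Serre duality, $\chi(v,S^av)=\chi(v,S^{1-a}v)$. So for $w=v$, complex conjugation multiplies the left side of \eqref{eq-fourier} by $\lambda^{-1}$. Hence $c$ is real. If $w\in\cN_\delta$, then $w=\Pi w+\overline{\Pi w}$, so $\chi(v,w)=2\Re\chi(v,\Pi w)$, which is \eqref{eq-plane}. Finally, \eqref{eq-plane} gives $\chi(v,v)=-\frac{2c}n\sin(\pi\vartheta)|Z(v)|^2$ on $\cN_\delta$.
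\end{proof}

\begin{Prop}\label{prop-maps}
There is a constant $\beta<1+1/q$ with the following property. For all non-zero $E,F\in\cT$, there is a functor $\Phi=S^a[b]$ such that
\[
\Hom(E,\Phi F)\ne0\quad\text{and}\quad\phi^+(\Phi F)-\phi^-(E)\le\beta .
\]
\end{Prop}

\begin{proof}
\emph{Case} (a). We take $\beta=\delta/2<1$. Consider the triangles $E'\to E\to A$ and $B\to F\to F''$, where $A$ is the HN factor of $E$ of smallest phase and $B$ is that of $F$ of largest phase. Put $w(\Phi)=\phi(\Phi B)-\phi(A)$. Expanding the Euler forms in \eqref{eq-fourier} gives
\[
\sum_{\Phi}\hom(A,\Phi B)\,e^{i\pi(w(\Phi)-\delta/2)}=c\,|Z(A)|\,|Z(B)|,
\]
where $\Phi=S^a[b]$ with $0\le a<n$ and $b\in\Z$. The right side is real and non-zero. By \eqref{eq-range}, each non-zero term on the left has $|w(\Phi)-\delta/2|<1$. If all of them had $w(\Phi)>\delta/2$, the sum would have positive imaginary part. So $\Hom(A,\Phi B)\ne0$ for some $\Phi$ with $w(\Phi)\le\delta/2$.

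As $w(\Phi)<1$, comparing phases gives $\Hom(E'[1],\Phi B)=0$ and $\Hom(E,\Phi F''[-1])=0$. Thus both maps
\[
\Hom(A,\Phi B)\to\Hom(E,\Phi B)\to\Hom(E,\Phi F)
\]
are injective, as required.

\emph{Case} (b). Put $\epsilon=1/(2q)$ and $\beta=\delta/2=1+\epsilon$. We are free to replace $F$ by any $S^aF[b]$, so we may assume
\[
\epsilon<\phi^+(F)-\phi^-(E)\le\epsilon+1/q.
\]
For $0\le a<n$, let $\Phi_a$ be the shift of $S^a$ with $\rho_a:=\rho(\Phi_a)\in[0,1-1/q]$. Then $\lambda^a\chi(v,S^aw)=e^{i\pi\rho_a}\chi(v,\Phi_aw)$, so the imaginary part of \eqref{eq-fourier} reads
\[
\sum_a\sin(\pi\rho_a)\,\chi(E_i,\Phi_aF_j)=c\,|Z(E_i)|\,|Z(F_j)|\sin\pi(t_{ij}-\epsilon).
\]
If $\rho_a\ne0$, then $\delta-2\le\rho_a+\epsilon<1$, and we can apply Proposition~\ref{prop-key} to $(E,\Phi_aF)$ with $\theta=\rho_a+\epsilon$. For each such $a$, the pairs $(i,j)$ that occur are those with $t_{ij}>\epsilon$. Therefore
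\[
\sum_a\sin(\pi\rho_a)\,\chi^{\le0}(E,\Phi_aF)\ \ge\ c\sum_{t_{ij}>\epsilon}|Z(E_i)|\,|Z(F_j)|\sin\pi(t_{ij}-\epsilon).
\]
The last sum is non-empty, and its terms are positive because $0<t_{ij}-\epsilon\le1/q$. Since $c>0$, we find $a$ and $b\le0$ with $\Hom(E,\Phi_aF[b])\ne0$. Moreover, $\phi^+(\Phi_aF[b])-\phi^-(E)\le(\epsilon+1/q)+(1-1/q)=\beta$.

\emph{Case} (c). We take $\beta=\vartheta+1/q$, and may assume $\vartheta<\phi^+(F)-\phi^-(E)\le\beta$. Here $\cN_\delta=\cN_\R$, so \eqref{eq-plane} shows that $\chi(E_i,F_j)>0$ whenever $t_{ij}>\vartheta$. Proposition~\ref{prop-key} with $\theta=\vartheta$ gives $\chi^{\le0}(E,F)>0$. Hence $\Hom(E,F[b])\ne0$ for some $b\le0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-nonintegral}]
Let $\tau$ be another Gepner stability condition. As $\lambda$ is simple, we may rescale and rotate $\tau$ so that its central charge is $Z$.

\textbf{Step 1.} Let $E$ be $\tau$-stable but not $\sigma$-semistable. Let $E'\ne0$ be as in Lemma~\ref{lem-sub}, and choose $\Phi$ for the pair $(E,E')$ by Proposition~\ref{prop-maps}. If $\rho(\Phi)\le0$, then $\Phi E$ is $\tau$-stable of phase at most $\psi(E)$. Every non-zero map $E\to\Phi E$ is then an isomorphism, and Lemma~\ref{lem-sub} gives a contradiction. Thus $\rho(\Phi)\ge1/q$. Since $\phi^+(E')=\phi^+(E)$, the width of $E$ is at most $\beta-1/q<1$.

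\textbf{Step 2.} By Step 1, every $\tau$-stable object $E$ has $\bphi(E)=\psi(E)+2m(E)$ for an integer $m(E)$. Given two such objects $E$ and $F$, choose $\Phi$ as in Proposition~\ref{prop-maps}. Then
\[
\psi(E)\le\psi(F)+\rho(\Phi),\qquad\bphi(F)+\rho(\Phi)-\bphi(E)\le\beta .
\]
Hence $2m(F)-2m(E)\le\beta<2$. By symmetry $m$ is constant, and we conclude by Lemma~\ref{lem-close}.
\end{proof}

\section{Integral dimension and the whole stability manifold}\label{sec-integral}

We now compare a Gepner stability condition with one that need not be rotated by a non-integral amount. Let $H$ be a group of autoequivalences with finite image in $\mathrm{GL}(\cN)$. We will take either $H=\{\id\}$, or $H=\langle S[-\delta]\rangle$ with $\delta\in\Z$. Choose a finite subset $H_0\subset H$ mapping bijectively onto this image, and set
\[
\bchi(v,w)=\sum_{h\in H_0}\chi(v,hw).
\]
This form is the pullback of $|H_0|\chi$ under the averaging projection $\cN_\R\to\cN_\R^H$, and it is non-degenerate on $\cN_\R^H$. The central charge of an $H$-fixed stability condition factors through the same projection.

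\subsection{A comparison result}\label{sec-comparison}
In this subsection we assume that $1\le\delta<3$, and put $\vartheta=(\delta-1)/2$. Note that $0\le\vartheta<1$ and $\vartheta+2>\delta$. We also assume that $\sigma=(Z,\cP)$ is an $H$-fixed Gepner stability condition, that $Z$ maps $\cN_\R^H$ isomorphically onto $\C$, and that
\begin{equation}\label{eq-star}
\bchi(v,w)=c\,\Im\big(e^{-i\pi\vartheta}\,\overline{Z(v)}Z(w)\big)\qquad\text{for some }c>0.
\end{equation}

\begin{Lem}\label{lem-vanishing}
If $\Hom(E,hF[n])=0$ for all $h\in H$ and $n\le0$, then for all $i,j$ either $t_{ij}\le\vartheta$ or $t_{ij}\in\vartheta+\Z$.
\end{Lem}

\begin{proof}
For $n\ge0$, Proposition~\ref{prop-key} applied to $E$ and $\bigoplus_{h\in H_0}hF[-n]$ gives
\[
\sum_{t_{ij}>\vartheta+n}(-1)^n\,\bchi(E_i,F_j)\le0.
\]
Adding the inequalities for $n$ and $n+1$, we obtain the same inequality for the sum over the pairs with $n<t_{ij}-\vartheta\le n+1$. By \eqref{eq-star}, each term of that sum is non-negative, and is positive unless $t_{ij}-\vartheta=n+1$.
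\end{proof}

We call $E\ne0$ a \emph{brick} if, for every $h\in H$, we have $\Hom(E,hE[n])=0$ for $n<0$ and every non-zero map $E\to hE$ is an isomorphism. The stable objects of an $H$-fixed stability condition are bricks.

\begin{Lem}\label{lem-brick}
\begin{enumerate}
\item A brick has width at most $\vartheta$.
\item Let $E$ and $F$ be bricks with $\Hom(E,hF[n])=0$ for all $h\in H$ and $n\le0$. Then either $\phi^+(F)\le\phi^-(E)+\vartheta$, or both are semistable and $\phi(F)-\phi(E)-\vartheta$ is a positive integer. In the second case $\bchi(E,F)=0$.
\end{enumerate}
\end{Lem}

\begin{proof}
(a) Put $a=\phi^-(E)$ and $b=\phi^+(E)$, and suppose that $b-a>\vartheta$. Let $E'\to E\to A$ be as in Lemma~\ref{lem-sub}. By that lemma, Lemma~\ref{lem-vanishing} applies to $(E,E')$. In particular $b=a+\vartheta+n$ for an integer $n\ge1$.

Let $x>a$ be the phase of an HN factor of $E'$. Either $b-x\le\vartheta$ or $b-x\in\vartheta+\Z$, and in both cases $x\ge a+1$. Thus $x-a>\vartheta$, and Lemma~\ref{lem-vanishing} forces $x-a\ge\vartheta+1$. Since $\vartheta+2>\delta$, \eqref{eq-range} now gives $\Hom(A,E'[1])=0$. So $E\cong E'\oplus A$, which is impossible for a brick.

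(b) If the inequality fails, then $\phi^+(F)-\phi^-(E)=\vartheta+n$ for an integer $n\ge1$. Both objects have width less than $1$ by (a). A second HN factor of either would therefore give a pair with $n-1<t_{ij}-\vartheta<n$, contradicting Lemma~\ref{lem-vanishing}. The last assertion follows from \eqref{eq-star}.
\end{proof}

\begin{Prop}\label{prop-dense}
Every $H$-fixed stability condition $\tau$ whose phases are dense in $\R$ lies in the orbit of $\sigma$.
\end{Prop}

\begin{proof}
The central charge of $\tau$ has real rank two. After acting by $\GL$, we may assume that it is $Z$ or $\overline Z$. For $\tau$-stable $E$ and $F$, Lemma~\ref{lem-brick} gives
\begin{equation}\label{eq-monotone}
\psi(F)<\psi(E)\ \text{ and }\ \bchi(E,F)\ne0\quad\Longrightarrow\quad\bphi(F)\le\bphi(E)+\vartheta .
\end{equation}
By \eqref{eq-star}, $\bchi(E,F)\ne0$ as soon as $\psi(F)-\psi(E)\notin\pm\vartheta+\Z$.

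Suppose first that the central charge is $\overline Z$. By density we can choose $l\ge2$ and $\tau$-stable objects $E_k$, $k\in\Z$, such that
\[
E_{k+l}=E_k[1],\qquad 0<\psi(E_{k+1})-\psi(E_k)<1-\vartheta,
\]
and $\bchi(E_j,E_k)\ne0$ whenever $l\nmid j-k$. The integers $m_k=\frac12(\bphi(E_k)+\psi(E_k))$ are non-decreasing in $k$ by \eqref{eq-monotone}, and $m_{k+l}=m_k+1$. After renumbering, we thus have $m_1=\dots=m_l$. Then
\[
\bphi(E_1)-\bphi(E_l)=\psi(E_l)-\psi(E_1)>\vartheta,
\]
contradicting \eqref{eq-monotone}.

So the central charge is $Z$. For $\tau$-stable $E$, the integer $m(E)=\frac12(\bphi(E)-\psi(E))$ is unchanged by shifts. Suppose $\bchi(E,F)\ne0$, and shift $F$ so that $\psi(E)-1\le\psi(F)<\psi(E)$. Then \eqref{eq-monotone} gives $2m(F)-2m(E)\le\vartheta+1<2$, so $m(F)\le m(E)$. For arbitrary $\tau$-stable $E$ and $F$, density provides a $\tau$-stable $G$ with $\bchi(E,G)\ne0$ and $\bchi(G,F)\ne0$. Hence $m$ is constant, and Lemma~\ref{lem-close} applies.
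\end{proof}

\subsection{Density of phases}

\begin{Lem}\label{lem-gap}
Let $\tau=(Z,\cP)$ be a stability condition whose phases are not dense.
\begin{enumerate}
\item After rotating $\tau$, the heart $\cA=\cP(0,1]$ has finite length, and $i\Im Z$ is the central charge of a stability condition with heart $\cA$.
\item If $\tau$ is Gepner and $\delta\ge1$, then $\cT$ has no strong generator.
\end{enumerate}
\end{Lem}

\begin{proof}
(a) Rotate $\tau$ so that it has no phase near $0$. Summing over HN factors and using the support property, we get $\|E\|\le C'\Im Z(E)$ for $E\in\cA$, and $\Im Z$ is bounded away from zero on the non-zero objects of $\cA$. Both assertions follow.

(b) Suppose that $G$ is a strong generator. The simple objects of $\cA$ all occur in the cohomology of $G$, so there are finitely many. The maximal Loewy length of the cohomology objects is subadditive in triangles, so Loewy lengths in $\cA$ are bounded. Since $\mathrm{Ext}^1$ groups are finite-dimensional, induction on the Loewy length shows that the objects with simple top have bounded length. Let $P$ be one of maximal length. A non-split extension of $P$ by a simple object would have the same top, so $P$ is projective in $\cA$.

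The category $\cT$ is idempotent complete by \cite{LC}. By \cite[Theorem 1.3]{BV}, every contravariant cohomological functor of finite type on it is therefore representable. So there is an object $J\ne0$ with
\[
\Hom(F,J)=\Hom(P,H^0_\cA(F))^*\qquad\text{for all }F\in\cT.
\]
This vanishes for $F\in\cP(>1)$, so $\phi^+(J)\le1$. Its dual $\Hom(S^{-1}J,F)$ vanishes for $F\in\cP(\le0)$, so $\phi^-(J)>\delta\ge1$. This is a contradiction.
\end{proof}

\subsection{Integral dimension}

\begin{Thm}\label{thm-integral}
Suppose that $\delta=1$, or that $\delta=2$ and $\cT$ has a strong generator. Then $\dim\cN_\delta\ge2$. If equality holds, the Serre-invariant stability conditions form a single orbit.
\end{Thm}

\begin{proof}
Take $H=\langle S[-\delta]\rangle$, so that $\cN_\R^H=\cN_\delta$. By Lemma~\ref{lem-gepner}(b), Serre-invariant stability conditions are Gepner, that is, $H$-fixed. The form $\bchi$ is non-zero, and $(-1)^\delta$-symmetric by Serre duality.

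We claim that every Serre-invariant stability condition has dense phases. For $\delta=2$ this is Lemma~\ref{lem-gap}(b). If it fails for $\delta=1$, we obtain an $H$-invariant heart of finite length, in which $\Hom(E,F[n])=0$ for $n\ge2$. Let $E$ and $F$ be simple objects of it. If they lie in one $H$-orbit, then $\bchi(E,F)=\bchi(E,E)=0$. Otherwise $\bchi(E,F)\le0$ and $\bchi(F,E)\le0$, so both vanish. Thus $\bchi=0$, a contradiction.

The claim gives $\dim\cN_\delta\ge2$. Assume equality, and let $\sigma=(Z,\cP)$ be Serre invariant. Then $Z$ identifies $\cN_\delta$ with $\C$. By Proposition~\ref{prop-dense}, it is enough to arrange \eqref{eq-star}.

If $\delta=1$, skew-symmetry gives $\bchi(v,w)=c\,\Im(\overline{Z(v)}Z(w))$ with $c\ne0$. For semistable $A,B$ with $0<\phi(B)-\phi(A)<1$, we have $\bchi(A,B)\ge0$ by \eqref{eq-range}. So $c>0$.

If $\delta=2$, we show that $\bchi$ is negative definite on $\cN_\delta$. Otherwise, being non-degenerate, it takes a positive value. Then there are $\epsilon>0$ and a bounded open interval $I$ such that $\bchi(E,E)\ge\epsilon|Z(E)|^2$ for stable $E$ with phase in $I$. Let $d=\hom(E,E)$. Stability and Serre duality give $\hom(E,hE)\le d$ and $\hom(E,hE[2])\le d$, so $\bchi(E,E)\le2|H_0|d$. Since $\Hom(E,E)$ is a division algebra, $d$ divides $\chi(v,E)$ for all $v\in\cN$. Letting $v$ run through a basis and using the support property, we get $d\le C'|Z(E)|$. Hence $|Z(E)|$ is bounded. So only finitely many classes, and finitely many phases in $I$, occur. This contradicts density.

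After acting by $\GL$, we therefore have $\bchi(v,w)=-\Re(\overline{Z(v)}Z(w))$. This is \eqref{eq-star} for $\vartheta=1/2$.
\end{proof}

Together with Proposition~\ref{prop-necessary} and Theorem~\ref{thm-nonintegral}, this proves Theorem~\ref{thm-A}.

\subsection{Rank two}\label{sec-ranktwo}
Assume (C2), and take $H=\{\id\}$. A semistable object has a self-extension of odd degree, so $\delta\ge1$ by \eqref{eq-range}. Since $\chi(v,v)=\chi(v,Sv)$, the number $-1$ is not an eigenvalue of $S$. As $S$ has finite order on a lattice of rank two, $\delta$ lies in $\frac12\Z\cup\frac13\Z$ and is not an odd integer. In all cases $\cN_\delta=\cN_\R$.

Now let $\delta<3$. Then $0<\vartheta<1$, and there is a Gepner stability condition $\sigma$ as in Section~\ref{sec-comparison}. For $\delta\ne2$ this is Lemma~\ref{lem-fourier}. For $\delta=2$ the form $\chi$ is symmetric. By Proposition~\ref{prop-necessary} we can choose $\sigma$ with $Z$ of real rank two, and then normalise it so that $\chi(v,w)=-\Re(\overline{Z(v)}Z(w))$.

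\begin{Lem}\label{lem-length}
If $\cT$ has a heart $\cA$ of finite length, then for some $a\in\R$ no phase of $\sigma$ lies in $(a+\vartheta,a+1)$.
\end{Lem}

\begin{proof}
The simple objects of $\cA$ are bricks, and Lemma~\ref{lem-brick}(b) applies to any two non-isomorphic ones. Suppose that $\phi^+(F)\le\phi^-(E)+\vartheta$ for all simple $E$ and $F$. Then $\cA\subset\cP[a,a+\vartheta]$ for some $a$. The hearts $\cA\subset\cP[a,a+1)$ must coincide, and we are done.

Otherwise there are simple objects $E\in\cP(a)$ and $F\in\cP(a+\vartheta+n)$, with $n$ a positive integer. Another simple object $G$ cannot satisfy both $\phi^+(G)\le a+\vartheta$ and $\phi^-(G)\ge a+n$. So Lemma~\ref{lem-brick}(b), applied to $(E,G)$ and $(G,F)$, shows that $G$ is semistable with phase in $a+\vartheta+\Z$ or in $a+\Z$. By the same lemma, simple objects whose phases are congruent modulo $\Z$ have equal phases. Thus every simple object has phase $a$ or $a+\vartheta+n$.

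Let $\cX$ and $\cY$ be the triangulated subcategories generated by the simple objects of phase $a$ and of phase $a+\vartheta+n$, respectively. The HN filtration of an object of $\cX$ is its filtration by $\cA$-cohomology, so its factors lie in $\cX$ and have phases in $a+\Z$. The same holds for $\cY$, with phases in $a+\vartheta+\Z$. For simple $X\in\cX$ and $Y\in\cY$, the group $\Hom(X,Y[k])$ vanishes for $k\le0$ by simplicity, and for $k\ge1$ by \eqref{eq-range}. Hence $\Hom(\cX,\cY)=0$, and every object $M$ lies in a triangle $M_\cX\to M\to M_\cY$ with $M_\cX\in\cX$ and $M_\cY\in\cY$.

Suppose that $M$ is semistable with phase in $(a+\vartheta,a+1)$. Then $M_\cX$ and $M_\cY$ are both non-zero. The first HN factor of $M_\cX$ maps non-trivially to $M$, so $\phi^+(M_\cX)\le a$. Dually, $\phi^-(M_\cY)\ge a+\vartheta+1$. The map $M_\cY\to M_\cX[1]$ therefore vanishes, and $M\cong M_\cX\oplus M_\cY$ is not semistable. This is a contradiction.
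\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-B}]
Part (a) for $\delta\ne2$ is contained in Theorem~\ref{thm-nonintegral}. If $\cT$ has no heart of finite length, then all stability conditions have dense phases by Lemma~\ref{lem-gap}(a). So $\Stab(\cT)$ is the orbit of $\sigma$, by Proposition~\ref{prop-dense}.

Suppose instead that there is a heart of finite length. By Lemma~\ref{lem-length}, the phases of $\sigma$ are not dense. Lemma~\ref{lem-gap} shows that $\cT$ has no strong generator, and provides a stability condition whose central charge has real rank one. It is not in the orbit of $\sigma$, and it is fixed by $S[-2]$ if $\delta=2$.

It remains to show that $\delta\ge2$ in this situation. The closure of the set of phases of $\sigma$ lies in $[a,a+\vartheta]+\Z$, and after increasing $a$ we may assume that it contains $a$. It is invariant under translation by $\delta-1=2\vartheta$. Hence $2\vartheta\ge1$.
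\end{proof}

\subsection*{Aside: Very general cubic sixfolds}
Theorem~\ref{thm-B}(b) applies to every Kuznetsov component that satisfies (C2), has $\delta<3$ and admits a Serre-invariant stability condition. The largest value $\delta=8/3$ does occur. Let $X\subset\PP^7$ be a very general complex cubic. Its Hodge classes are multiples of powers of the hyperplane class, so $\ku(X)$ has numerical rank two. By \cite[Theorem 1.2]{ALT} or \cite[Theorem 1.1]{Wu}, it has a Gepner stability condition, with $\delta=8/3$. As $S$ acts with order three, $\chi(v,v)$ is a constant multiple of $|Z(v)|^2$. Under the equivalence of \cite{Orlov} with graded matrix factorizations, the stabilised residue field has $\mathrm{Ext}^j=\bigwedge^{3j}\C^8$, and so $\chi=1-56+28<0$. Thus (C2) holds, and $\Stab(\ku(X))$ is a single orbit.

\section{Categories with several Serre-invariant orbits}\label{sec-examples}

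\subsection{Trivial extensions}
Let $A$ be a finite-dimensional algebra of finite global dimension over a field of characteristic zero, and let $\cD=\Db(A)$, with Serre functor $S_\cD$. Let $\Phi$ be an autoequivalence of $\cD$ given by a complex of bimodules, and put $M=S_\cD\Phi^{-1}$.

\begin{Prop}\label{prop-extension}
Suppose that $S_\cD$ and $\Phi$ rotate a stability condition $\sigma=(Z,\cP)$ on $\cD$ by $\delta_0$ and $\delta$ respectively, where $\delta_0\le1$ and $2\le\delta-\delta_0<3$. Suppose also that $\cB\subset\cD$ is an admissible subcategory with $\Phi(\cB)=\cB$ and $\Hom(\cB^\perp,\cB)\ne0$. Then there is a category $\cT$ of dimension $\delta$, with more than one Serre-invariant orbit, such that
\[
\cN(\cT)=\cN(\cD)/\ker(1+M),\qquad\chi_\cT(v,w)=\chi_\cD(v,w+Mw),
\]
and the Serre functor of $\cT$ acts on $\cN(\cT)$ as $\Phi$.
\end{Prop}

\begin{proof}
Regard $M$ as a complex of bimodules, and let $\cT$ be the category of perfect modules over the square-zero extension $A\oplus M$. Extension of scalars gives functors $i\colon\cD\to\cT$ and $p\colon\cT\to\cD$ with $pi=\id$. We have
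\begin{equation}\label{eq-hom}
\Hom(iE,iF)=\Hom(E,F)\oplus\Hom(E,MF),
\end{equation}
with composition $(g_1,g_2)(f_1,f_2)=(g_1f_1,\ g_2f_1+M(g_1)f_2)$.

\textbf{Step 1.} (Serre functor) Since $M\Phi=S_\cD$, the Serre trace of $\cD$ defines a pairing
\begin{equation}\label{eq-pairing}
\Hom(iE,F)\times\Hom(F,i\Phi E)\to K,\qquad(f,g)\mapsto\operatorname{tr}\big((gf)_2\big).
\end{equation}
By the composition formula it is perfect when $F\in i(\cD)$, and hence for all $F\in\cT$. So the Nakayama functor of $A\oplus M$ sends $iE$ to $i\Phi E$. As $i(\cD)$ generates $\cT$, it restricts to a Serre functor of $\cT$.

\textbf{Step 2.} (Stability) Let $\cA=\cP(0,1]$. The functor $M$ lowers phases by at least $2$. By \eqref{eq-hom}, $i$ is therefore bijective on $\Hom(E,F[n])$ for $E,F\in\cA$ and $n\le1$. So $i(\cA)$ is an extension-closed admissible abelian subcategory equivalent to $\cA$. By \cite[1.3.13--1.3.14]{BBD}, it is a heart in the triangulated category it generates. That category is idempotent complete \cite{LC}, so it equals $\cT$.

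It follows that $K_0(\cT)=K_0(\cD)$, and \eqref{eq-hom} gives the stated description of $\cN(\cT)$. We have $Z\circ M=e^{i\pi(\delta_0-\delta)}Z$ with $e^{i\pi(\delta_0-\delta)}\ne-1$, so $Z$ descends to $\cN(\cT)$. Thus $\sigma_\cT=(Z,i\cP)$ is a stability condition on $\cT$. By Step 1, the Serre functor rotates it by $\delta$.

\textbf{Step 3.} (A spherical functor) Let $\Psi=i|_\cB$, with left and right adjoints $L$ and $R$. Let $j^!\colon\cD\to\cB$ be right adjoint to the inclusion. Then $R\Psi=\id\oplus C$, where $C=j^!M|_\cB=S_\cB\Phi^{-1}|_\cB$ is an autoequivalence. Apply $\Hom(B,-)$, for $B\in\cB$, to the canonical map $RF\to R\Psi LF\to CLF$. The result is the map
\[
\Hom(iB,F)\to\Hom(B,MLF)=\Hom(LF,\Phi B)^*=\Hom(F,i\Phi B)^*
\]
induced by \eqref{eq-pairing}. So $R\to CL$ is an isomorphism. By \cite[Theorem 5.1]{AL}, this and the invertibility of $C$ imply that $T=\operatorname{cone}(\Psi R\to\id)$ is an autoequivalence of $\cT$. It commutes with the Serre functor, so $T\cdot\sigma_\cT$ is Serre invariant.

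\textbf{Step 4.} (A second orbit) Choose an indecomposable $E\in\cB^\perp$ with $\Hom(E,\cB)\ne0$. As $\delta_0\le1$, HN filtrations in $\cD$ split by \eqref{eq-range}, so $E$ is semistable. By Serre duality, $B:=RiE=j^!ME$ is non-zero. It maps non-trivially to $ME$, so $\phi^-(B)\le\phi(E)-2$.

Apply $p$ to the triangle $iB\to iE\to TiE$. Since $\Hom(B,E)=0$, we get $pTiE\cong E\oplus B[1]$, which is not semistable. As $p$ preserves semistability, $TiE$ is not $\sigma_\cT$-semistable. It is $T\cdot\sigma_\cT$-semistable, so the two orbits differ.
\end{proof}

\subsection{The examples}

\begin{proof}[Proof of Theorem~\ref{thm-C}{\rm(b)}]
Let $\cD_0$ be the derived category of complex representations of the quiver $1\to2\to3$. Its Serre functor $S_0$ satisfies $S_0^4\cong[2]$, has eigenvalues $i,-i,1$, and rotates a stability condition by $1/2$; see \cite{Qiu}. Take $\cD=\cD_0\times\cD_0$ with this stability condition on both factors, and $\Phi(E,F)=(S_0F,S_0E)[2]$. Then $\delta_0=1/2$ and $\delta=5/2$.

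Let $P$ be the simple projective representation. Then $S_0^2P$ is the simple injective, and these two exceptional objects are completely orthogonal. So the $\Phi$-orbit of $(P,0)$ consists, up to shifts, of four orthogonal exceptional objects. Let $\cB$ be the subcategory they generate. It meets each factor in a proper non-zero subcategory, and $\cD_0$ is connected, so $\Hom(\cB^\perp,\cB)\ne0$. Thus Proposition~\ref{prop-extension} applies. As $M$ exchanges the two summands of $\cN(\cD)$, we get $\cN(\cT)\cong\cN(\cD_0)$, on which $e^{5\pi i/2}=i$ is a simple eigenvalue.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-C}{\rm(a)}]
Let $\pi\colon X\to\PP^1_\Q$ be the root stack of order three along a closed point whose residue field $L$ has degree three. Let $D$ be the reduced stacky divisor, and put $\cD=\Db(X)$. The canonical bundle is $\omega\cong\cO(-D)\otimes\pi^*\cO(1)$, and $\omega^3\cong\cO$. So $S_\cD^3\cong[3]$.

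\textbf{Step 1.} (A tilting object) The simple sheaves on $D$ are $s_j=\cO_D\otimes\omega^j$, $j\in\Z/3$. For $j=0,1,2$ respectively, we have
\[
\Hom^\bullet(\cO,\omega^j)=\Q,\ \Q[-1],\ 0;\qquad
\Hom^\bullet(\cO,s_j)=L,\ 0,\ 0;
\]
\[
\Hom^\bullet(s_0,s_j)=L,\ L[-1],\ 0;\qquad
\Hom^\bullet(s_j,\cO)=0,\ 0,\ L[-1].
\]
So $G=\cO\oplus s_0$ has endomorphism algebra $R=\left(\begin{smallmatrix}\Q&0\\L&L\end{smallmatrix}\right)$ and no other self-extensions, and $\Hom^\bullet(S_\cD G,G)=0$. Let $S_R$ be the Serre functor of $\langle G\rangle\simeq\Db(R)$, and put $G'=S_\cD S_R^{-1}G$. Then $\Hom^\bullet(G',G)=0$. Serre duality in $\cD$ and in $\langle G\rangle$ gives $\Hom^\bullet(G,G')\cong R$ as a bimodule.

The admissible subcategory generated by $G\oplus G'$ contains $\cO$, $\omega$, $s_0$ and $s_1$. Hence it contains $\cO(-D)$, and so all of $\cO(-D)\otimes\pi^*\Db(\PP^1)$. In particular it contains $\cO(-D)|_{3D}$, whose composition factors are $s_0,s_1,s_2$, and therefore it contains $s_2$. A complex orthogonal to all the $s_j$ is supported where $\pi$ is an isomorphism, so the orthogonal of this subcategory is zero. We conclude that
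\[
\cD\simeq\Db(A_2\otimes R),\qquad S_\cD=S_{A_2}\otimes S_R,
\]
where $A_2$ denotes the path algebra of $\bullet\to\bullet$. We have $S_{A_2}^3\cong[1]$, with eigenvalues $e^{\pm i\pi/3}$. The Euler matrix of $R$ is $\left(\begin{smallmatrix}1&3\\0&3\end{smallmatrix}\right)$, so $S_R$ has eigenvalues $e^{\pm2\pi i/3}$.

\textbf{Step 2.} (Stability) Slope stability on $X$, with central charge $-\deg+i\operatorname{rk}$, is Serre invariant because $\deg\omega=0$. It has the support property. Indeed, $\deg$ and the $\chi(s_j,-)$ are coordinates on $\cN(\cD)_\R$; for a vector bundle the latter are bounded by a multiple of the rank, and the classes of simple torsion sheaves lie on finitely many rays.

By Step 1, the eigenvalue $-1$ of $S_\cD$ has multiplicity two. So this is the only Serre-invariant orbit, by Theorem~\ref{thm-integral}, and it is preserved by $U=S_{A_2}\otimes\id$. By Lemma~\ref{lem-gepner}, it contains a point that $U$ rotates by $1/3$ and $S_\cD$ rotates by $1$. The functor
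\[
\Phi=\id\otimes S_R^2[2]=(U^{-1}S_\cD)^2[2]
\]
rotates this point by $10/3$. Let $P$ be an indecomposable projective $A_2$-module, and put $\cB=P\otimes\Db(R)$. Then $\Phi(\cB)=\cB$, and $\Hom(\cB^\perp,\cB)\neq0$ because $\Db(A_2)$ is connected. Proposition~\ref{prop-extension} gives a category $\cT$ of dimension $10/3$ with more than one Serre-invariant orbit.

\textbf{Step 3.} (Conditions (C2) and (C3)) The eigenvalues of $M=S_{A_2}\otimes S_R^{-1}[-2]$ are $-1,-1,e^{\pm i\pi/3}$, so $\cN(\cT)$ has rank two. The Serre functor acts on it with order three, so the quadratic form $\chi_\cT(v,v)$ is definite or zero. Let $x$ be the class of $\cO$ in $\Db(R)$. From $S_R^{-1}=-1-S_R$ and $\chi(x,S_Rx)=\chi(x,x)=1$, we get $\chi(x,S_R^{-1}x)=-2$. Hence
\[
\chi_\cT(P\otimes x,P\otimes x)=1+\chi(P,S_{A_2}P)\,\chi(x,S_R^{-1}x)=-1.
\]
So (C2) holds with $\ell=-1$. Finally, if $y\ne y'$ are rational points of $\PP^1$, then \eqref{eq-hom} shows that $Q=i(\cO_y\oplus\cO_{y'})$ has $\hom^1(Q,Q)=2$. This is (C3).
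\end{proof}

\end{document}
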